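\documentclass[reqno]{amsart}
\usepackage{amssymb,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Se}{\mathcal{S}_\eps}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title[A phase field model with prescribed genus]{A phase field model for the Willmore and Canham problems with prescribed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We approximate by phase fields the minimization of the Willmore energy among embedded surfaces of prescribed genus. The bending energy is the usual De Giorgi functional. The genus is imposed by a nested minimization over auxiliary fields, which measures how currents in one phase link with loops in the other. We identify the Gamma-limit below the energy $8\pi$. It is the Willmore energy plus an explicit cost for handles that have shrunk to points. As a consequence, for every genus and every isoperimetric ratio, minimizers of the diffuse problem converge to solutions of Canham's problem of exactly that genus.
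\end{abstract}
\maketitle

\section{Introduction}
Lipid vesicles adjust their shape much faster than their topology, and vesicles with one or several handles are seen in experiments. In Canham's model the shape $\Sigma\subset\R^3$ of a vesicle minimizes the Willmore energy
\[
\W(\Sigma)=\frac14\int_\Sigma|H|^2\,d\Ha^2,
\]
where $H$ is the trace of the second fundamental form. Given an integer $g\ge0$ and $S,V>0$ with $36\pi V^2<S^3$, one arrives at the following problem.
\begin{quote}
(C)\quad\emph{Minimize $\W$ among closed connected embedded surfaces of genus $g$ with area $S$ and enclosed volume $V$.}
\end{quote}
Without the volume constraint this is the Willmore problem. Simon \cite{Si} and Bauer and Kuwert \cite{BK} showed that it has a solution for every genus. Problem (C) was solved for spheres by Schygulla \cite{Sy} and in general through \cite{KMR,MS,Sc,KM}.

Phase fields are a standard tool for computing such shapes. R\"oger and Sch\"atzle \cite{RS} justified De Giorgi's diffuse version of $\W$, and area and volume are easy to prescribe. The genus is not. Diffuse formulas for the Euler number and the Gauss curvature were studied in \cite{DLW,DLRW,BM}, but they are not known to determine the genus of a limit of minimizers. The convergence theorems with a topological constraint are those of Dondl, Mugnai and R\"oger \cite{DMR} and of Dondl, Lemenant and Wojtowytsch \cite{DLWo}. Both enforce connectedness and leave the genus free.

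There are two obstacles to going further. Handles can shrink to points at bounded cost, so prescribing the genus is not a closed constraint; see \cite{Wo}. Moreover, on the scale of the transition layer there are configurations with handles and no diffuse bending energy at all \cite{PKW}. To our knowledge no phase field model has been shown to converge to (C) for a prescribed genus, or even to the Willmore problem for tori.

We give such a model and prove its convergence for all $g$, $S$ and $V$. The starting point is the idea of \cite{DMR} to read off topology from an inner minimization over a second field. There the second field is a function that can take different constant values on different components. We go up one degree in cohomology and use a vector field that is curl free in the outer phase. It can fail to be a gradient there only by circulating through a handle. The inner problem becomes a linear eigenvalue problem with one positive eigenvalue for each handle, and the penalty asks for a gap after the $g$-th eigenvalue. It involves no derivative of the phase field.

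The relation between curl free fields, linking and genus is classical \cite{CDG}, and counting only features that survive a range of scales is the principle of persistent homology \cite{ELZ}. Our lower bound is a bubbling argument, modelled on those for smooth surfaces in \cite{Si,CL}. It uses \cite{RS,HT} and the regularity theorem of Bi and Zhou \cite{BZ}, which Rupp and Scharrer \cite{RuS} applied to varifolds of energy below $8\pi$. All solutions of (C) lie below this threshold. We make no claim about higher energies.

\section{The sharp interface problem}
A \emph{weak surface} is a nonempty connected closed subset $\Sigma$ of $\R^3$ in which every point has a neighbourhood that is the image of a disc under a bi-Lipschitz, weakly conformal $W^{2,2}$ map. A compact weak surface has a genus and encloses a region. We let $u_\Sigma$ be $1$ in this region and $-1$ outside.

Let $\mu$ be an integral $2$-varifold in $\R^3$ with weak mean curvature $H\in L^2(\mu)$, and set $\W(\mu)=\frac14\int|H|^2d\mu$. We use three known facts.

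\smallskip\noindent(V1) \emph{Monotonicity} (\cite{Si}, \cite[Appendix]{KS}). The density $\theta(x)=\lim_{\rho\to0}\mu(B_\rho(x))/\pi\rho^2$ exists everywhere and is at least $1$ on $\spt\mu$. For $\kappa>0$ and $\rho'<\rho$,
\[
\frac{\mu(B_{\rho'}(x))}{\rho'^2}\le(1+\kappa)\frac{\mu(B_\rho(x))}{\rho^2}+C_\kappa\int_{B_\rho(x)}|H|^2d\mu .
\]
If $\mu(B_R)=O(R^2)$, then $\theta_\infty=\lim_{R\to\infty}\mu(B_R)/\pi R^2$ exists and
\begin{equation}\label{LY}
\theta(x)+\frac1\pi\int\Big|\frac H4+\frac{(y-x)^\perp}{|y-x|^2}\Big|^2d\mu(y)=\theta_\infty+\frac{\W(\mu)}{4\pi}.
\end{equation}
In particular closed immersed surfaces have $\W\ge4\pi$, and they are embedded if $\W<8\pi$ (the Li--Yau inequality).

\smallskip\noindent(V2) \emph{Allard's theorem} \cite{Al}. There is $\delta_0\in(0,1)$ such that, if $H=0$ and $\theta_\infty\le1+\delta_0$, then $\mu$ is zero or a plane of multiplicity one.

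\smallskip\noindent(V3) \emph{Critical regularity} \cite{BZ}. If $\theta(x)=1$, then near $x$ the measure $\mu$ is the area measure of its support, and the support has a parametrization as in the definition of a weak surface.

\smallskip
Under an inversion $I$ with centre $p$, the measure $|H|^2\mu$ of the image pulls back to $|H+4(y-p)^\perp/|y-p|^2|^2\mu$. Hence \eqref{LY} gives, for weak surfaces with quadratic area growth,
\begin{equation}\label{inv}
\W\big(I(\Sigma\setminus\{p\})\big)=\W(\Sigma)+4\pi(\theta_\infty-\theta(p)).
\end{equation}

Let $\beta_m$ be the least Willmore energy of a smooth closed orientable surface of genus $m$. Then $\beta_0=4\pi$ and $\beta_m<8\pi$; see \cite{BK}. For a compact weak surface $\Sigma$ of genus $h\le g$ we define
\[
\F_g(\Sigma):=\W(\Sigma)+\beta_{g-h}-4\pi .
\]
The next proposition collects standard constructions \cite{KL,Si}. It shows that $\beta_{g-h}-4\pi$ pays for $g-h$ vanishing handles.

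\begin{prop}\label{approx}
Let $\Sigma$ be a compact weak surface of genus $h\le g$ with $\F_g(\Sigma)<8\pi$. There are smooth closed connected embedded surfaces $\Gamma_j$ of genus $g$ such that $\W(\Gamma_j)\to\F_g(\Sigma)$, $u_{\Gamma_j}\to u_\Sigma$ in $L^1_{loc}$, and $\Gamma_j\to\Sigma$ in Hausdorff distance and as measures. Moreover
\begin{equation}\label{sub}
\beta_{m+m'}-4\pi\le(\beta_m-4\pi)+(\beta_{m'}-4\pi)\qquad\text{for all }m,m'\ge0 .
\end{equation}
\end{prop}
\begin{proof}
Let first $h=g$. Changes between conformal charts are smooth. So the inclusion of $\Sigma$ is a map $f\in W^{2,2}\cap W^{1,\infty}$ on a smooth surface, with uniformly nondegenerate differential. Mollify $f$ in charts and patch with a partition of unity. Since $Df\in W^{1,2}$ has vanishing mean oscillation, the resulting maps $f_j$ have uniformly bounded and uniformly nondegenerate differentials for large $j$. They converge to $f$ in $W^{2,2}$ and uniformly. Hence energies and area measures converge, $f_j$ is an embedding by (V1), and the enclosed regions converge.

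Now let $h<g$. A smooth surface can be made flat in a small disc at arbitrarily small cost, by cutting off its graph function over a tangent plane. Do this to an embedded surface of genus $g-h$ with energy close to $\beta_{g-h}$, and invert at the centre of the disc. The result agrees with a plane outside a compact set, and by \eqref{inv} its energy is close to $\beta_{g-h}-4\pi$. Shrink it and insert it into a flat disc of a smooth approximation of $\Sigma$. The new surface has energy below $8\pi$ and is therefore embedded. The same gluing proves \eqref{sub}.
\end{proof}

\section{The diffuse model and main results}
Let $\Omega\subset\R^3$ be bounded, open and convex, and let $\U$ be the set of $u\in W^{2,2}_{loc}(\R^3)$ with $u=-1$ outside $\Omega$. With $W(u)=\frac14(1-u^2)^2$ and $c_0=\int_{-1}^1\sqrt{2W}$ we put
\[
\mu_\eps=\frac1{c_0}\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big)dx,\qquad
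\alpha_\eps=\frac1{4c_0\eps}\Big(\eps\Delta u-\frac{W'(u)}\eps\Big)^2dx .
\]
The diffuse area and Willmore energy are $\Se(u)=\mu_\eps(\R^3)$ and $\W_\eps(u)=\alpha_\eps(\R^3)$.

We now describe the inner problem. Let $U_+,U_-\subset\R^3$ be disjoint open sets, with $U_+$ bounded. A smooth vector field $X$ on $\R^3$ is \emph{admissible} if $\curl X$ has compact support in $U_+$. For such a field let
\[
N(X):=\inf_{\varphi\in C^\infty(U_-)}\|X-\nabla\varphi\|_{L^2(U_-)} .
\]
For $k\ge1$ let $\sigma_k(U_+,U_-)$ be the supremum of all $\sigma\ge0$ for which there is a $k$-dimensional space $L$ of admissible fields with
\[
N(X)>\sigma\|\curl X\|_{L^2(\R^3)}\qquad\text{for all }X\in L\setminus\{0\}.
\]
We set $\sigma_k=0$ if there is no such $\sigma$. One may think of $\curl X$ as a current in the inner phase and of $X$ as its magnetic field. Then $N(X)$ measures the circulation along loops in the outer phase.

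The numbers $\sigma_k$ are nonincreasing in $k$ and nondecreasing in both sets. An admissible field differs by a gradient from the Biot--Savart field of its curl, and the latter has $L^2$ norm at most $C\|\curl X\|_{L^{6/5}}$. Hence $\sigma_1\le C|U_+|^{1/3}$.

Choose any two scales $s_\eps$ and $r_\eps$ with
\[
\eps/s_\eps\to0,\qquad s_\eps/r_\eps\to0,\qquad r_\eps\to0\qquad\text{as }\eps\to0,
\]
for instance $s_\eps=\eps^{1/2}$ and $r_\eps=\eps^{1/4}$. Fix a radial mollifier $\eta$ that is positive exactly on $B_1$, and let $\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$. For $u\in\U$ and $w=u*\eta_{s_\eps}$ we define
\[
\sigma_k(u):=2\int_{1/4}^{3/4}\sigma_k\big(\{w>c\},\{w<-c\}\big)\,dc .
\]
The average over $c$ serves only to make $\sigma_k(u)$ continuous in $u$. The penalty and the total energy are
\begin{equation}\label{model}
\T_\eps(u):=\frac{\sigma_{g+1}(u)}{s_\eps}+\frac{r_\eps}{\sigma_g(u)}\in[0,\infty],\qquad
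\E_\eps(u):=\W_\eps(u)+\T_\eps(u),
\end{equation}
where the second term of $\T_\eps$ is omitted if $g=0$. For problem (C) we use
\[
\mathcal C_\eps(u):=\E_\eps(u)+\frac1\eps\big(\Se(u)-S\big)^2+\frac1\eps\Big(\int_\Omega\frac{u+1}2\,dx-V\Big)^2 .
\]

\begin{prop}\label{exist}
We have $\Se\le C(\Omega)\W_\eps$ on $\U$. The functionals $\E_\eps$ and $\mathcal C_\eps$ attain their infima on $\U$.
\end{prop}
\begin{proof}
Let $e=\frac\eps2|\nabla u|^2+W(u)/\eps$. The tensor $e\,\mathrm{Id}-\eps\nabla u\otimes\nabla u$ has trace at least $e$ and divergence $(W'(u)/\eps-\eps\Delta u)\nabla u$. Testing with the position vector gives $\Se\le C(\Se\W_\eps)^{1/2}$, which is the first claim.

For fixed $\eps$, a bound on $\W_\eps$ therefore bounds $u+1$ in $W^{1,2}$, then $W'(u)$ and $\Delta u$ in $L^2$, and so $u+1$ in $W^{2,2}$. The integrand defining $\sigma_k(u)$ is bounded and monotone in $c$. Changing $w$ by at most $\tau$ in the supremum norm traps it between its values at $c\pm\tau$. Thus $\sigma_k(u)$ is continuous under $L^1$ convergence, and the direct method applies.
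\end{proof}

Our main results are the following two bounds.

\begin{theorem}[Upper bound]\label{upper}
Let $\Sigma\subset\overline\Omega$ be a compact weak surface of genus at most $g$ with $\F_g(\Sigma)<8\pi$. There are $u_\eps\in\U$ such that $u_\eps\to u_\Sigma$ in $L^1(\Omega)$, $\mu_\eps\to\Ha^2\lfloor\Sigma$ and $\E_\eps(u_\eps)\to\F_g(\Sigma)$.
\end{theorem}

\begin{theorem}[Lower bound]\label{lower}
Let $\eps_k\to0$ and $u_k\in\U$ satisfy
\[
\lim_{k\to\infty}\E_{\eps_k}(u_k)<8\pi,\qquad\liminf_{k\to\infty}\mathcal S_{\eps_k}(u_k)>0 .
\]
Then there is a compact weak surface $\Sigma\subset\overline\Omega$ of genus at most $g$ such that, along a subsequence, $u_k\to u_\Sigma$ in $L^1(\Omega)$, $\mu_{\eps_k}\to\Ha^2\lfloor\Sigma$, and
\[
\F_g(\Sigma)\le\liminf_{k\to\infty}\W_{\eps_k}(u_k).
\]
\end{theorem}

Extend $\F_g$ by $+\infty$ to all other functions. The two theorems say that $\min\{\E_\eps,8\pi\}$ Gamma-converges in $L^1(\Omega)$ to $\min\{\F_g,8\pi\}$ at every $u\not\equiv-1$. For minimizers no handle is lost. Let $\beta_g(S,V)$ denote the minimal value in (C).

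\begin{cor}\label{canham}
Let $g\ge0$ and $0<36\pi V^2<S^3$. Assume that $\Omega$ contains a solution of {\rm(C)}, and let $u_\eps$ minimize $\mathcal C_\eps$. Then:
\begin{enumerate}
\item $\mathcal C_\eps(u_\eps)\to\beta_g(S,V)$.
\item Every sequence $\eps\to0$ has a subsequence along which $u_\eps\to u_\Sigma$ and $\mu_\eps\to\Ha^2\lfloor\Sigma$. Here $\Sigma$ is a compact weak surface of genus exactly $g$, area $S$ and volume $V$, and $\W(\Sigma)=\beta_g(S,V)$.
\item For small $\eps$ the set $\{u_\eps*\eta_{s_\eps}=0\}$ is a smooth connected surface of genus $g$.
\end{enumerate}
If the volume term is dropped, and $\Omega$ contains a solution of the Willmore problem of genus $g$ and area $S$, then the minimal values converge to $\beta_g$.
\end{cor}

By Simon's diameter bound \cite{Si}, the assumption on $\Omega$ holds as soon as $\Omega$ contains a ball of radius $C\sqrt S$, with $C$ universal.

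\section{Construction of a recovery sequence}
The following spectral gap is used for both bounds. It plays the role of the Poincar\'e inequality on the transition layer in \cite{DMR}. A surface has \emph{reach at least $t$} if normal coordinates are a diffeomorphism onto its open $t$-neighbourhood. We write $d$ for the signed distance, positive inside.

\begin{lemma}\label{gap}
Let $\Gamma$ be a smooth closed connected embedded surface of genus $G$ and reach at least $t$, and let $\ell=t/20$. Suppose that
\[
\{\pm d>\ell\}\subset U_\pm\subset\{\pm d>-\ell\}.
\]
Then $\sigma_{G+1}(U_+,U_-)\le Ct$, and $\sigma_G(U_+,U_-)\ge t/C$ if $G\ge1$. The constant $C$ is universal. If in addition $U_\pm\subset\{\pm d>0\}$, then $\sigma_{G+1}(U_+,U_-)=0$.
\end{lemma}
\begin{proof}
By Alexander duality, the first de Rham cohomology of $\{d<c\}$ has dimension $G$ for $|c|<t$. Under the additional hypothesis, admissible fields are curl free on $\{d<0\}$. Any $(G+1)$-dimensional space of them then contains a nonzero field that is a gradient there. This proves the last claim.

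Take a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $[-\frac14,\frac14]$, support in $[-\frac34,\frac34]$ and $|\chi'|\le3$. For $0\le a\le4\ell$ let $\Phi_a(x)=x-a\chi(d/t)\nabla d$. These diffeomorphisms are bi-Lipschitz with a universal constant, and $\Phi_a$ maps $\{d<c\}$ onto $\{d<c-a\}$ for $|c|\le5\ell$. Write $\Phi^*X=D\Phi^T(X\circ\Phi)$.

\emph{Upper estimate.} If $X$ is admissible, then $\Phi_{2\ell}^*X$ is curl free on $\{d<\ell\}\supset U_-$. So any $(G+1)$-dimensional space of admissible fields contains some $X\ne0$ for which $\Phi_{2\ell}^*X$ is a gradient on $U_-$. By the homotopy formula,
\[
\Phi_{2\ell}^*X-X=\nabla\psi+\int_0^{2\ell}D\Phi_a^T\big((\curl X)\circ\Phi_a\times\partial_a\Phi_a\big)\,da
\]
for a smooth function $\psi$. As $|\partial_a\Phi_a|\le1$, we get $N(X)\le Ct\|\curl X\|_{L^2}$.

\emph{Lower estimate.} Let $O=\{d<-\ell\}$. Every class in $H^1(O)$ has a representative in $L^2$, since $O$ is simply connected near infinity. In the space of curl free $L^2$ fields on $O$, let $L_0$ be the orthogonal complement of the fields with vanishing periods. Then $\dim L_0=G$. Each $Y\in L_0$ is harmonic, hence smooth, and has the least $L^2(O)$ norm in its class.

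Choose a cut-off $\zeta$ with $\zeta=1$ on $(-\infty,\frac32\ell]$, $\zeta=0$ on $[\frac52\ell,\infty)$ and $|\zeta'|\le2/\ell$. Set $X=\zeta(d)\,\Phi_{4\ell}^*Y$. Then $\curl X$ has compact support in $\{\ell<d<3\ell\}\subset U_+$, and $\|\curl X\|_{L^2}\le Ct^{-1}\|Y\|_{L^2(O)}$. Since $\Phi_a(O)\subset O$ for all $a$, the fields $X$ and $Y$ are cohomologous on $O\subset U_-$. Therefore $N(X)\ge\|Y\|_{L^2(O)}$, and the space of these $X$ shows $\sigma_G\ge t/C$.
\end{proof}

Let $\Gamma\subset\Omega$ be a smooth closed connected embedded surface. Its \emph{standard phase fields} are the functions $\tanh(d/\sqrt2\eps)$, cut off to $\pm1$ at a fixed small distance from $\Gamma$. They converge to $u_\Gamma$, their measures $\mu_\eps$ converge to $\Ha^2\lfloor\Gamma$, and $\W_\eps\to\W(\Gamma)$; see \cite{BP,DMR}. Their diffuse area and volume differ from those of $\Gamma$ by $O(\eps)$.

\begin{proof}[Proof of Theorem \ref{upper}]
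By Proposition \ref{approx}, a slight contraction towards a point of $\Omega$, and a diagonal argument, it suffices to treat a smooth surface $\Gamma\subset\Omega$ of genus $g$. Let $u_\eps$ be its standard phase fields and $w_\eps=u_\eps*\eta_{s_\eps}$. On the scale $s_\eps$, the function $u_\eps$ is close in $L^1$ to the sign of $d$, and $\Gamma$ is close to a plane. So for small $\eps$ and all $c\in[\frac14,\frac34]$,
\[
\{\pm d>2s_\eps\}\subset\{\pm w_\eps>c\}\subset\{\pm d>0\}.
\]
By Lemma \ref{gap}, $\sigma_{g+1}(u_\eps)=0$, and $\sigma_g(u_\eps)$ is bounded away from zero if $g\ge1$. Hence $\T_\eps(u_\eps)\to0$.
\end{proof}

\section{The lim\,inf inequality}
We shall locate all points and scales at which $u_k$ is not close to a flat interface. Each of them carries a surface whose handles cost energy. A degree argument then compares the total number of these handles with the number seen by the penalty.

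\subsection{Limits of phase fields}
We consider \emph{pairs} $(u,\mu)$ of a function and a Radon measure on $\R^3$, with convergence in $L^1_{loc}$ and in the weak$^*$ sense. Let $\HH=\R^3\times(0,\infty)$ carry the hyperbolic metric. The rescaling of a pair at $z=(x,\rho)\in\HH$ is
\[
(u,\mu)_z=(u_z,\mu_z)=\big(u(x+\rho\,\cdot),\ \rho^{-2}\mu(x+\rho\,\cdot)\big).
\]
Rescaling a phase field replaces $\eps$ by $\eps/\rho$ and does not change its diffuse Willmore energy. We write $\mu_k,\alpha_k$ for the measures of $u_k$ with parameter $\eps_k$, and use two known results.

\smallskip\noindent(P1) (R\"oger and Sch\"atzle \cite{RS}.) Let $\eps_k\to0$, and let $\mu_k$ and $\alpha_k$ be locally bounded. Along a subsequence $(u_k,\mu_k)\to(u,\mu)$ and $\alpha_k\to\alpha$. Here $|u|=1$, $|\nabla u|\le2\mu$, and $\mu$ is an integral $2$-varifold with $\frac14|H|^2\mu\le\alpha$.

\smallskip\noindent(P2) (Hutchinson and Tonegawa \cite[Theorem 1]{HT}.) If moreover $\alpha_k=0$ and $|u_k|\le1$, then the multiplicity of $\mu$ is even at $\mu$-almost every point outside the reduced boundary of $\{u=1\}$.

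\smallskip
Let $\LL$ be the set of limits of pairs $(u_k,\mu_k)$ with $u_k\in W^{2,2}_{loc}(\R^3)$, $\eps_k\to0$ and $\alpha_k(\R^3)\le8\pi$. It is invariant under rescaling. By a diagonal argument, every sequence in $\LL$ with locally bounded masses has a subsequence converging in $\LL$. For $(u,\mu)\in\LL$ the function $u$ is locally constant off $\spt\mu$.

A pair is \emph{flat} if it is $(\pm1,0)$, or if $\mu$ is the area measure of a plane and $u$ takes the values $1$ and $-1$ on its two sides. We first extend (P2) to the extent needed.

\begin{lemma}\label{parity}
No pair in $\LL$ coincides in a ball with a constant function and the area measure of a plane through its centre.
\end{lemma}
\begin{proof}
Suppose there is such a pair, with the constant $-1$, say. Zoom in at a point of the plane that is not an atom of $\alpha$ and pass to a diagonal sequence. We obtain phase fields with $\eps_k\to0$, $\alpha_k(B_1)\to0$ and $(u_k,\mu_k)\to(-1,\Ha^2\lfloor P)$, where $P$ is a plane through $0$.

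Fix a small $\kappa>0$. Call a ball $B$ of radius $\rho$ \emph{hidden} if
\[
|\mu_k(B)-\pi\rho^2|<\kappa^2\pi\rho^2\qquad\text{and}\qquad\int_B|u_k+1|<\kappa\rho^3 .
\]
Consider chains $x_0=0,x_1,\dots,x_J$ such that $2^{-J}\ge\eps_k$, each $B_{2^{-j}}(x_j)$ is hidden, and $|x_{j+1}-x_j|\le2\kappa2^{-j}$. Take a chain of maximal length $J=J_k$. Then $J_k\to\infty$. Rescale at $(x_J,2^{-J})$. The rescaled measures $\alpha_k$ tend to zero locally, and for every $i\le J$:
\begin{equation}\label{chain}
\text{there is a hidden ball of radius $2^i$ with centre in $\overline B_{4\kappa2^i}$.}
\end{equation}
In particular the rescaled masses are locally bounded.

Suppose that a stationary pair as in (P1) is the limit of phase fields satisfying \eqref{chain} for each $i\ge0$. Then $\theta_\infty\le(1+\kappa^2)(1-4\kappa)^{-2}\le1+\delta_0$, and the measure is not zero. By (V2) it is a plane of multiplicity one. The ball with $i=0$ shows that this plane passes within $\kappa$ of its centre, and that $u=-1$ on both sides.

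If $2^J\eps_k\to0$ along a subsequence, this applies to the limit of the rescaled pairs. The chain can then be extended for large $k$, contrary to maximality.

Otherwise $2^J\eps_k\to\lambda\in(0,1]$ along a subsequence. The rescaled functions are locally bounded in $W^{1,2}$, hence in $L^6$, and so in $W^{2,2}$ by elliptic estimates. They subconverge in $W^{1,2}_{loc}$ to an entire solution $v$ of $\lambda^2\Delta v=W'(v)$. The Keller--Osserman bound gives $|v|\le1$. The blow-downs $v(2^l\cdot)$ satisfy \eqref{chain} for all $i\ge0$, with non-strict inequalities. As $l\to\infty$ they therefore subconverge to a plane of multiplicity one with $u=-1$ on both sides. This contradicts (P2).
\end{proof}

Combining (V1), (V2) and Lemma \ref{parity} gives the following.

\begin{lemma}\label{flat}
Let $(u_j,\mu_j)\in\LL$ and $R_j\to\infty$. If $\mu_j(B_{R_j})\le(1+\delta_0/2)\pi R_j^2$ and $\int_{B_{R_j}}|H_j|^2d\mu_j\to0$, then a subsequence converges to a flat pair.
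\end{lemma}

Let $(u,\mu)\in\LL$ with $\mu\ne0$. We call it a \emph{closed interface} if $\mu$ and $u+1$ have compact support and $\W(\mu)<8\pi$. We call it a \emph{planar interface} if $\theta_\infty\le1+\delta_0$ and $\W(\mu)<4\pi$.

\begin{lemma}\label{structure}
For an interface of either kind, $\Sigma=\spt\mu$ is a weak surface, $\mu=\Ha^2\lfloor\Sigma$, and $\Sigma=\spt|\nabla u|$. A planar interface has $\theta_\infty=1$. If $z_j$ leaves every compact subset of $\HH$, then a subsequence of $(u,\mu)_{z_j}$ converges to a flat pair.
\end{lemma}
\begin{proof}
In the planar case $R^{-1}\int_{B_R}|H|\,d\mu\to0$, so all blow-downs are stationary. They are flat pairs by (V2) and Lemma \ref{parity}. Thus $\theta_\infty\in\{0,1\}$, and \eqref{LY} excludes the value $0$. In both cases \eqref{LY} now gives $\theta<2$ everywhere.

Consider a tangent pair at $x\in\Sigma$. It lies in $\LL$, and its measure is a stationary integral cone of density less than $2$ everywhere. By \cite{AA} the link of the cone is a finite network of geodesic arcs. They have multiplicity one, and at most three meet at a vertex. By Lemma \ref{parity} the phase changes sign across every sheet, so the number of arcs at a vertex is even. Hence the link is a disjoint union of great circles, that is, a single one. It follows that $\theta(x)=1$ and $x\in\spt|\nabla u|$, and (V3) applies.

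Each component of $\Sigma$ is now an integral varifold with $H\in L^2$. In the closed case each has energy at least $4\pi$. In the planar case each has $\theta_\infty=1$ by the argument above. So there is only one component.

Finally let $z_j=(x_j,\rho_j)$. Suppose that $x_j\to x$ and $\rho_j\to0$. On balls around $x_j$ whose radii tend to zero slowly enough, the area ratio is at most $1+o(1)$ and the energy tends to zero. So Lemma \ref{flat} applies. Suppose instead that $R_j=|x_j|+\rho_j\to\infty$. If $\rho_j/R_j$ stays away from zero, the limit is a rescaled blow-down and hence flat. If $\rho_j/R_j\to0$, apply Lemma \ref{flat} using the balls $B_{R_j/2}(x_j)$. Their energy tends to zero, and their area ratio is at most $1+o(1)$ because blow-downs are flat.
\end{proof}

\subsection{Concentration}
A point $z\in\HH$ is \emph{$\delta$-flat} for a pair $(u,\mu)$ if there is a flat pair $(u_0,\mu_0)$ with
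\[
\int_{B_{1/\delta}}|u_z-u_0|<\delta\qquad\text{and}\qquad\mu_z(\overline B_1)<(1+\delta)\pi .
\]
This condition is open with respect to joint convergence of the point and the pair. Two consequences follow. By Lemma \ref{structure}, the points that are not $\delta$-flat for an interface form a compact set. By Lemma \ref{flat}, there is $\gamma(\delta)>0$ such that every planar interface for which this set is nonempty has $\W\ge\gamma(\delta)$.

Until the end of Subsection \ref{count} we assume that $u_k\in\U$, $\eps_k\to0$, and
\begin{equation}\label{standing}
\W_{\eps_k}(u_k)\to\omega<8\pi,\qquad(u_k,\mu_k)\to(u^0,\mu^0),\qquad\mu^0\ne0 .
\end{equation}
Thus $(u^0,\mu^0)$ is a closed interface and $\W(\mu^0)\ge4\pi$. We fix scales $\eps_k\ll s_k\ll r_k\to0$, where $a_k\ll b_k$ means $a_k/b_k\to0$. Two sequences in $\HH$ \emph{diverge} if their distance tends to infinity.

Suppose that the rescalings of $(u_k,\mu_k)$ along finitely many mutually diverging sequences, all of scale $\gg\eps_k$, converge to pairs $(u^i,\mu^i)$. Then
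\begin{equation}\label{add}
\sum\nolimits_i\W(\mu^i)\le\omega .
\end{equation}
Indeed, in the coordinates of the $i$-th sequence, each sequence of smaller scale escapes to infinity or concentrates at a point, after passing to a subsequence. Since $|H|^2\mu^i$ has no atoms, almost all of its mass lies in a bounded open set whose closure avoids these points. In the original coordinates these open sets are disjoint for large $k$, and \eqref{add} follows from (P1).

\begin{prop}\label{bubbles}
Let $0<\delta\le\delta_0$. After passing to a subsequence there are $R>0$ and mutually diverging sequences $z^0_k=(0,1)$ and $z^i_k=(x^i_k,\rho^i_k)$, $1\le i\le n$, with $s_k\le\rho^i_k\to0$ and the following properties.
\begin{enumerate}
\item For $i\ge1$ the rescalings at $z_k^i$ converge to a planar interface $(u^i,\mu^i)$ with $\W(\mu^i)\ge\gamma(\delta)$.
\item Every $(x,\rho)$ with $\rho\ge s_k$ and distance at least $R$ from all $z_k^i$ is $\delta$-flat for $(u_k,\mu_k)$. Every point at distance at least $R$ from $(0,1)$ is $\delta$-flat for all $(u^i,\mu^i)$.
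\item For every sequence $(x_k,\rho_k)$ with $s_k\le\rho_k\to0$, a subsequence of the rescalings converges to $(\pm1,0)$ or to a planar interface.
\end{enumerate}
\end{prop}
\begin{proof}
We select the sequences from large scales to small ones. Suppose $z^0_k,\dots,z^m_k$ have been found, and choose $R$ as in the second sentence of (2). Let $\mathcal N_k$ be the set of points that violate its first sentence. If $\mathcal N_k$ is empty for infinitely many $k$, we stop.

Otherwise choose $z_k=(x_k,\rho_k)\in\mathcal N_k$ with $\rho_k$ at least half the supremum of the scales in $\mathcal N_k$. This supremum is finite because $u_k=-1$ outside $\Omega$. By openness of flatness and the choice of $R$, the sequence $z_k$ diverges from all $z^i_k$. Moreover $\rho_k\to0$, since otherwise a subsequence of the rescalings at $z_k$ would converge to $(-1,0)$.

For fixed $\Lambda>2$ the point $(x_k,\Lambda\rho_k)$ also diverges from all $z_k^i$, and it is not in $\mathcal N_k$. So it is $\delta$-flat for large $k$, and the rescaled measures give $B_\Lambda$ mass at most $(1+\delta)\pi\Lambda^2$. By (P1) a subsequence of the rescalings at $z_k$ converges to a pair in $\LL$ with $\theta_\infty\le1+\delta_0$. By \eqref{add} its energy is at most $\omega-4\pi<4\pi$. The point $(0,1)$ is not $\delta$-flat for it. Hence it is a planar interface of energy at least $\gamma(\delta)$, and we set $z_k^{m+1}=z_k$. By \eqref{add} the process ends after finitely many steps.

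Assertion (3) is clear if the sequence stays at bounded distance from some $z_k^i$. If it diverges from all of them, then $(x_k,\Lambda\rho_k)$ is eventually $\delta$-flat for each $\Lambda\ge1$, and we argue as above.
\end{proof}

\subsection{Counting handles}\label{count}
For a function $u$ define on $\HH$
\[
w(x,\rho)=(u*\eta_\rho)(x),\qquad Z=(w,\rho\nabla_xw)\in\R^4,
\]
and write $w_k,Z_k$ when $u=u_k$. For a flat pair, $w(\cdot,1)$ is either $\pm1$ or a function of one variable with positive derivative wherever $|w|<1$. So there is $c_1>0$ with $|Z|\ge2c_1$ for all flat pairs. We fix $\delta\le\delta_0$ so small that $|Z|\ge c_1$ at all $\delta$-flat points, and we fix the sequences of Proposition \ref{bubbles} for this $\delta$.

For an interface, $Z$ has compact zero set. We let $\ind(u)$ be the Brouwer degree of $Z$ with respect to $0$ on a large ball of $\HH$. It is invariant under rescaling. The orientation is fixed by the following observation. Let $u+1$ have compact support and let $0$ be a regular value of $w(\cdot,t)$. Then, for a universal choice of orientation,
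\begin{equation}\label{PH}
\deg\big(Z,\R^3\times(t,\infty),0\big)=\chi\big(\{w(\cdot,t)\ge0\}\big).
\end{equation}
To see this, compute the degree on the boundary of a large cylinder by counting preimages of the direction $(1,0)$. On the top and on the side we have $w<0$. On the bottom the preimages are the critical points of $w(\cdot,t)$ in $\{w>0\}$, and the Poincar\'e--Hopf theorem gives \eqref{PH}.

The next lemma excludes small droplets away from the interface.

\begin{lemma}\label{stray}
Let $s_k\le s_k'\ll\rho_k\le C$ and $|w_k(x_k,s'_k)|\le\frac34$. If the rescalings at $(x_k,\rho_k)$ converge to $(u,\mu)$, then $0\in\spt\mu$.
\end{lemma}
\begin{proof}
By Proposition \ref{bubbles}(3), the rescalings at $(x_k,s_k')$ subconverge, and the limit function is not constant in $B_1$. So along a subsequence $\mu_k(\overline B_{s'_k}(x_k))\ge c\pi(s'_k)^2$ for some $c\in(0,1)$.

Suppose that $\mu(B_{2a})=0$ for some $a>0$. Let $\rho'_k$ be the largest radius $\rho\le a\rho_k$ with $\mu_k(\overline B_\rho(x_k))\ge c\pi\rho^2$. Then $s_k'\le\rho_k'\ll\rho_k$. Any limit of the rescalings at $(x_k,\rho'_k)$ has nonzero measure and $\theta_\infty\le c<1$. This contradicts Proposition \ref{bubbles}(3) and Lemma \ref{structure}.
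\end{proof}

\begin{prop}\label{surface}
After passing to a subsequence there are scales $s_k\ll t_k\ll r_k$ with the following properties.
\begin{enumerate}
\item $\Gamma_k=\{w_k(\cdot,t_k)=0\}$ is a smooth closed connected surface of reach at least $t_k$.
\item Its signed distance $d_k$ satisfies $\pm w_k(x,s_k)>\frac34$ whenever $\pm d_k(x)\ge t_k/20$.
\item Its genus $G_k$ satisfies
\[
1-G_k=\sum\nolimits_{i\in I}\ind(u^i),\qquad I=\{0\}\cup\{i\ge1:\rho^i_k\gg t_k\}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Choice of $t_k$.} Apply Proposition \ref{bubbles} with $1/j$ in place of $\delta$, along successive subsequences. For each large $j$, the scales $\rho\ge s_k$ at which some $(x,\rho)$ is not $1/j$-flat lie in finitely many intervals. Their number and logarithmic length are bounded in $k$. Since $\log(r_k/s_k)\to\infty$, a diagonal argument gives $s_k\ll t_k\ll r_k$ and $\delta_k\to0$ such that all points $(x,t_k)$ are $\delta_k$-flat.

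By Proposition \ref{bubbles}(3) and Lemma \ref{structure}, the rescalings along any sequence $(x_k,t_k)$ then subconverge to a flat pair. The interfaces $(u^i,\mu^i)$ are not flat, so we may assume that each ratio $\rho^i_k/t_k$ tends to $0$ or to $\infty$.

\emph{Proof of} (1). The functions $w_k(x_k+t_k\,\cdot,t_k)$ subconverge in $C^\infty_{loc}$ to the mollification of a flat pair, for any choice of $x_k$. Hence $0$ is a regular value, and the reach of $\Gamma_k$ divided by $t_k$ tends to infinity. Also $\Gamma_k\ne\emptyset$, because $w_k(\cdot,t_k)\to u^0$.

Suppose that $\Gamma_k$ is disconnected along a subsequence. Choose $x_k,y_k$ in different components at the least possible distance $D_k$. Then $t_k\ll D_k\le C$. The rescalings at $(x_k,D_k)$ subconverge, by Proposition \ref{bubbles}(3) or by \eqref{standing}. By Lemma \ref{stray} the limit is an interface $(u,\mu)$ whose support $\Sigma$ contains $0$ and the limit of $(y_k-x_k)/D_k$.

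The function $u$ takes both signs near every point of $\Sigma$, and the rescaled functions $w_k(\cdot,t_k)$ converge to $u$ in $L^1_{loc}$. So every point of $\Sigma$ is a limit of points of the rescaled surfaces $\Gamma_k$. As $\Sigma$ is connected, for large $k$ there is a finite chain in $\Gamma_k$ from $x_k$ to $y_k$ with steps shorter than $D_k$. No such step can change the component, which is a contradiction.

\emph{Proof of} (2). Suppose that $d_k(x_k)\ge t_k/20$ and $w_k(x_k,s_k)\le\frac34$ along a subsequence. The flat limit at $(x_k,t_k)$ equals $(1,0)$ in $B_{1/20}$, and the rescaled functions $w_k(\cdot,s_k)$ converge to $1$ in $L^1(B_{1/20})$. By continuity there are $y_k\in B_{t_k/40}(x_k)$ with $w_k(y_k,s_k)=\frac34$. This contradicts Lemma \ref{stray} at $(y_k,t_k)$. The other sign is treated in the same way.

\emph{Proof of} (3). The region enclosed by $\Gamma_k$ has Euler characteristic $1-G_k$. By Proposition \ref{bubbles}(2), the zeros of $Z_k$ above the level $t_k$ lie in the balls of radius $R$ around the points $z_k^i$, $i\in I$. For large $k$ these balls are disjoint and lie above that level. On each of them $Z_k$ converges uniformly, after rescaling, to the map $Z$ of $u^i$, which has no zero on the boundary. Now use \eqref{PH} and the additivity of the degree.
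\end{proof}

It remains to compute the indices. We do this by applying Proposition \ref{surface} to sequences whose genus is known.

\begin{lemma}\label{index}
A closed interface of genus $h$ has index $1-h$. For a planar interface $(u,\mu)$ there is an integer $m\ge0$ with $\ind(u)=-m$ and $\W(\mu)\ge\beta_m-4\pi$.
\end{lemma}
\begin{proof}
Let $\Gamma_j$ be smooth closed connected embedded surfaces in a fixed ball, and take a larger ball as $\Omega$. We associate to them standard phase fields $v_j$ and scales $\eps_j\ll s_j\ll r_j$. We choose the parameters so small, depending on $\Gamma_j$, that $\W_{\eps_j}(v_j)-\W(\Gamma_j)\to0$, and that the zero set of $v_j*\eta_t$ is a normal graph over $\Gamma_j$ for all $t\in[s_j,r_j]$. The genus in Proposition \ref{surface}(3) is then that of $\Gamma_j$.

For a closed interface with support $\Sigma$ of genus $h$, take $\Gamma_j$ from Proposition \ref{approx} with $g=h$. Then $\omega=\W(\Sigma)$, so \eqref{add} forces $n=0$ in Proposition \ref{bubbles}. Hence the index is $1-h$.

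Now let $(u,\mu)$ be planar, with support $\Sigma$. Choose $R_j\to\infty$ such that $u(R_j\,\cdot)$ converges to the sign of $y\cdot\nu$ for some unit vector $\nu$. By (V1), $\Sigma/R_j$ stays away from the point $-\nu$. Let $\Phi$ be the inversion in $\partial B_1(-\nu)$ followed by the reflection in $\nu^\perp$. Then $\Phi(0)=0$, $D\Phi(0)=\mathrm{Id}$, and $\Phi$ maps $\{y\cdot\nu>0\}$ onto a ball. Set
\[
\Sigma_j=\Phi(\Sigma/R_j)\cup\{\Phi(\infty)\}.
\]
These sets are uniformly bounded. They have density $\theta_\infty=1$ at $\Phi(\infty)$. Since the area near this point grows quadratically, a cut-off argument shows that it does not contribute to the first variation. By (V3) and \eqref{inv}, $\Sigma_j$ is a compact weak surface of energy $\W(\mu)+4\pi<8\pi$. Its genus $m$ is that of $\Sigma\cup\{\infty\}$. Proposition \ref{approx} gives $\W(\mu)+4\pi\ge\beta_m$.

The functions $u_{\Sigma_j}$ converge to the phase function of a round sphere, and their rescalings at $\zeta_j=(0,1/R_j)$ converge to $u$. Take smooth approximations $\Gamma_j$ of $\Sigma_j$ of genus $m$, and then $v_j$ as above with $r_j\ll1/R_j$. We take them so close that $v_j$ has the same two limits and $\omega=4\pi+\W(\mu)$. By Proposition \ref{bubbles}(3) and Lemma \ref{structure}, the rescaled measures at $\zeta_j$ converge to $\mu$.

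The sphere and $\mu$ use up all the energy in \eqref{add}. So, along a subsequence, either $n=1$ and $z^1_j$ stays at bounded distance from $\zeta_j$, or $n=0$. In the second case $|Z|\ge c_1$ everywhere for $u$, and $\ind(u)=0$. In both cases Proposition \ref{surface}(3) reads $1-m=1+\ind(u)$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{lower}]
By Proposition \ref{exist} and (P1) we may assume \eqref{standing}, with $\omega=\liminf\W_{\eps_k}(u_k)$. By Lemma \ref{structure}, the limit is $(u_\Sigma,\Ha^2\lfloor\Sigma)$ for a compact weak surface $\Sigma\subset\overline\Omega$. Let $h$ be its genus.

Apply Proposition \ref{surface} with $s_k=s_{\eps_k}$ and $r_k=r_{\eps_k}$. By its parts (1) and (2), Lemma \ref{gap} applies to $U_\pm=\{\pm w_k(\cdot,s_k)>c\}$ for every $c\in[\frac14,\frac34]$. Hence
\[
\sigma_{G_k+1}(u_k)\le Ct_k,\qquad\sigma_{G_k}(u_k)\ge t_k/C\quad\text{if }G_k\ge1 .
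\]
On the other hand, $\T_{\eps_k}(u_k)\le8\pi$ gives
\[
\sigma_{g+1}(u_k)\le8\pi s_k\ll t_k,\qquad\sigma_g(u_k)\ge r_k/8\pi\gg t_k\quad\text{if }g\ge1 .
\]
Therefore $G_k=g$ for large $k$. By Proposition \ref{surface}(3) and Lemma \ref{index} there are integers $m_i\ge0$, $i\in I\setminus\{0\}$, with
\[
g=h+\sum m_i\qquad\text{and}\qquad\W(\mu^i)\ge\beta_{m_i}-4\pi .
\]
In particular $h\le g$. Finally, \eqref{add} and \eqref{sub} yield
\[
\omega\ge\W(\Sigma)+\sum(\beta_{m_i}-4\pi)\ge\W(\Sigma)+\beta_{g-h}-4\pi=\F_g(\Sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{canham}]
We use two facts about the sharp problem. First, for every genus $h$ the value $\beta_h(S,V)$ is attained by a smooth embedded surface and is less than $8\pi$ \cite{Sy,KMR,MS,Sc,KM}. Second, Mondino and Scharrer \cite{MS} prove the following for two closed embedded surfaces $\Gamma,\Gamma'$, neither of which is a round sphere. They have an embedded connected sum with the isoperimetric ratio of $\Gamma$ and energy less than $\W(\Gamma)+\W(\Gamma')-4\pi$. Applied to minimizers, this gives
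\begin{equation}\label{strict}
\beta_g(S,V)<\beta_h(S,V)+\beta_{g-h}-4\pi\qquad\text{for }0\le h<g .
\end{equation}

The standard phase fields of a solution of (C) show, as in the proof of Theorem \ref{upper}, that $\limsup\mathcal C_\eps(u_\eps)\le\beta_g(S,V)<8\pi$. By Theorem \ref{lower}, every sequence $\eps\to0$ has a subsequence with a limit $\Sigma$ of area $S$, volume $V$ and genus $h\le g$ such that
\begin{equation}\label{last}
\W(\Sigma)+\beta_{g-h}-4\pi\le\liminf\W_\eps(u_\eps)\le\limsup\mathcal C_\eps(u_\eps)\le\beta_g(S,V).
\end{equation}

We claim that $\W(\Sigma)\ge\beta_h(S,V)$. The flow of some smooth compactly supported vector field changes the isoperimetric ratio of $\Sigma$ at a nonzero rate. Otherwise $\Sigma$ would have constant mean curvature. It would then be smooth by Allard's theorem and elliptic regularity, and a round sphere by Alexandrov's theorem, contrary to $36\pi V^2<S^3$. Take smooth approximations of $\Sigma$ of genus $h$ from Proposition \ref{approx}. Following this flow for a time $o(1)$ and dilating restores area and volume. The energy changes by $o(1)$, because the second fundamental forms are bounded in $L^2$ by the Gauss--Bonnet theorem. This proves the claim.

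Now \eqref{strict} and \eqref{last} force $h=g$, and equality holds throughout \eqref{last}. This proves (1) and (2). It also shows that $n=0$ in Proposition \ref{bubbles}, by \eqref{add}. So $Z_k$ has no zero between the levels $s_k$ and $t_k$, and $\{w_k(\cdot,s_k)=0\}$ is isotopic to $\Gamma_k$. Every sequence $\eps\to0$ has such a subsequence, which proves (3).

Without the volume term, the upper bound $\beta_g$ is obtained in the same way. The lower bound follows from $\F_g(\Sigma)\ge\beta_h+\beta_{g-h}-4\pi\ge\beta_g$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} W.~K. Allard, On the first variation of a varifold, \emph{Ann. of Math.} 95 (1972).
\bibitem{AA} W.~K. Allard and F.~J. Almgren, The structure of stationary one dimensional varifolds with positive density, \emph{Invent. Math.} 34 (1976).
\bibitem{BK} M. Bauer and E. Kuwert, Existence of minimizing Willmore surfaces of prescribed genus, \emph{Int. Math. Res. Not.} (2003).
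\bibitem{BM} G. Bellettini and L. Mugnai, Approximation of Helfrich's functional via diffuse interfaces, \emph{SIAM J. Math. Anal.} 42 (2010).
\bibitem{BP} G. Bellettini and M. Paolini, Approssimazione variazionale di funzionali con curvatura, \emph{Seminario di Analisi Matematica, Univ. Bologna} (1993).
\bibitem{BZ} Y. Bi and J. Zhou, Bi-Lipschitz regularity of 2-varifolds with the critical Allard condition, arXiv:2212.03043.
\bibitem{CDG} J. Cantarella, D. DeTurck and H. Gluck, Vector calculus and the topology of domains in 3-space, \emph{Amer. Math. Monthly} 109 (2002).
\bibitem{CL} J. Chen and Y. Li, Bubble tree of branched conformal mappings and applications to the Willmore functional, \emph{Amer. J. Math.} 136 (2014).
\bibitem{PKW} M. del Pino, M. Kowalczyk and J. Wei, Entire solutions of the Allen--Cahn equation and complete embedded minimal surfaces of finite total curvature in $\R^3$, \emph{J. Differential Geom.} 93 (2013).
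\bibitem{DLWo} P.~W. Dondl, A. Lemenant and S. Wojtowytsch, Phase field models for thin elastic structures with topological constraint, \emph{Arch. Ration. Mech. Anal.} 223 (2017).
\bibitem{DMR} P.~W. Dondl, L. Mugnai and M. R\"oger, A phase field model for the optimization of the Willmore energy in the class of connected surfaces, \emph{SIAM J. Math. Anal.} 46 (2014).
\bibitem{DLRW} Q. Du, C. Liu, R. Ryham and X. Wang, Diffuse interface energies capturing the Euler number: relaxation and renormalization, \emph{Commun. Math. Sci.} 5 (2007).
\bibitem{DLW} Q. Du, C. Liu and X. Wang, Retrieving topological information for phase field models, \emph{SIAM J. Appl. Math.} 65 (2005).
\bibitem{ELZ} H. Edelsbrunner, D. Letscher and A. Zomorodian, Topological persistence and simplification, \emph{Discrete Comput. Geom.} 28 (2002).
\bibitem{HT} J.~E. Hutchinson and Y. Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, \emph{Calc. Var. Partial Differential Equations} 10 (2000).
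\bibitem{KMR} L.~G.~A. Keller, A. Mondino and T. Rivi\`ere, Embedded surfaces of arbitrary genus minimizing the Willmore energy under isoperimetric constraint, \emph{Arch. Ration. Mech. Anal.} 212 (2014).
\bibitem{KM} R. Kusner and P. McGrath, On the Canham problem: bending energy minimizers for any genus and isoperimetric ratio, \emph{Arch. Ration. Mech. Anal.} 247 (2023).
\bibitem{KL} E. Kuwert and Y. Li, $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$, \emph{Comm. Anal. Geom.} 20 (2012).
\bibitem{KS} E. Kuwert and R. Sch\"atzle, Removability of point singularities of Willmore surfaces, \emph{Ann. of Math.} 160 (2004).
\bibitem{MS} A. Mondino and C. Scharrer, A strict inequality for the minimization of the Willmore functional under isoperimetric constraint, \emph{Adv. Calc. Var.} 16 (2023).
\bibitem{RS} M. R\"oger and R. Sch\"atzle, On a modified conjecture of De Giorgi, \emph{Math. Z.} 254 (2006).
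\bibitem{RuS} F. Rupp and C. Scharrer, Global regularity of integral 2-varifolds with square integrable mean curvature, arXiv:2404.12136.
\bibitem{Sc} C. Scharrer, Embedded Delaunay tori and their Willmore energy, \emph{Nonlinear Anal.} 223 (2022).
\bibitem{Sy} J. Schygulla, Willmore minimizers with prescribed isoperimetric ratio, \emph{Arch. Ration. Mech. Anal.} 203 (2012).
\bibitem{Si} L. Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{Wo} S. Wojtowytsch, Helfrich's energy and constrained minimisation, \emph{Commun. Math. Sci.} 15 (2017).
\end{thebibliography}
\end{document}
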